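\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbf R}
\newcommand{\bM}{\mathbf M}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}
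\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rw}{Motivations and related works}
\newtheorem*{str}{Strategy of the proofs}
\newtheorem*{plan}{Plan of the paper}

\begin{document}

\title{Serre dimension and derived categories of hearts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA$ be the heart of a bounded t-structure on a smooth and proper triangulated category $\cK$ in characteristic zero. We prove that $\cK\cong\Db(\cA)$ if the Serre functor sends $\cA$ to degrees $\le -d$ and the upper Serre dimension of $\cK$ is at most $d+1$. The bound cannot be raised to $d+2$. For $d\geq1$ we also prove that $\cK$ has a strongly unique dg enhancement. In homological dimension at most two, we show that $\cK$ is the derived category of $\cA$ if and only if the Serre functor is right t-exact. As an application, an admissible subcategory with a Serre-invariant stability condition is the derived category of the heart, and its fully faithful functors are of Fourier--Mukai type. This extends the results of Li, Pertusi and Zhao, with no use of moduli spaces.
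\end{abstract}

\section{Introduction}

A bounded t-structure cuts every object of a triangulated category $\cK$ into pieces belonging to an abelian category $\cA$, its heart. When $\cK$ has a dg enhancement, the inclusion of the heart extends to a realization functor $\Db(\cA)\to\cK$. The heart is called \emph{faithful} if this functor is an equivalence. In that case the theory of derived categories of abelian categories, and in particular the uniqueness of their enhancements \cite{CNS}, becomes available for $\cK$. This is valuable for Kuznetsov components, which are defined as orthogonal complements and come with no such presentation.

Li, Pertusi and Zhao \cite[Theorem 1.1]{LPZ} proved that the heart of a stability condition is faithful, and that $\cK$ has a strongly unique enhancement, under their Assumption $(\star)$. It asks for a discrete central charge, for stable objects of arbitrarily small slope mapping to any given object, and for vanishings which force homological dimension $\le2$. In examples, the second condition is deduced from the non-emptiness of moduli spaces.

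Our first result shows that, for smooth and proper categories, all of this can be replaced by one inequality on the Serre functor $S$. Recall that the upper Serre dimension measures how fast the powers of $S$ move a generator towards negative degrees. It equals $\dim X$ for $\Db(X)$, and $a/b$ if $S^b\cong[a]$.

\begin{thm}[Theorem \ref{thm_faithful}, Theorem \ref{thm_unique}]\label{thm_main}
Let $\cK$ be a smooth and proper triangulated category over a field of characteristic zero, of upper Serre dimension $\delta$. Let $\cA$ be the heart of a bounded t-structure on $\cK$, and let $d$ be an integer such that
\[
S(\cA)\subset\cK^{\le -d}\qquad\text{and}\qquad \delta\le d+1 .
\]
Then the realization functor $\Db(\cA)\to\cK$ is an equivalence. If $d\ge1$, then $\cK$ also has a strongly unique enhancement.
\end{thm}

The heart need not be noetherian or come from a stability condition, and its homological dimension is arbitrary. For every $d\ge-1$ there is a non-faithful heart with $\delta=d+2$ (Example \ref{ex_sharp}). In the setting of the theorem, Assumption $(\star)$ falls under the case $d=1$ (Remark \ref{rmk_star}). We prove in fact a statement about all bounded t-structures: if $n\geq1$ and $\delta\le d+n$, then the morphisms of positive degree between objects of $\cK^{[0,n-1]}$ are generated in degree one. For every $n$, this fails with $d+n+1$ in place of $d+n$.

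In the range of homological dimensions considered in \cite{LPZ} we obtain a necessary and sufficient condition.

\begin{thm}[Theorem \ref{thm_two}]\label{thm_two_intro}
Let $\cK$ be smooth and proper over a field of characteristic zero, and let $\cA$ be the heart of a bounded t-structure with $\Hom_\cK(A,B[j])=0$ for all $A,B\in\cA$ and $j\ge3$. Then $\cA$ is faithful if and only if $S(\cA)\subset\cK^{\le0}$.
\end{thm}

This equivalence is false in homological dimension three, already for $\cK=\Db(\bP^1\times\bP^1)$.

In the last part of the paper we turn to geometry. A stability condition is \emph{Serre-invariant} if $S$ preserves its $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$-orbit.

\begin{thm}[Theorem \ref{thm_application}]\label{thm_application_intro}
Let $X$ be a smooth projective variety in characteristic zero, and let $\cK\subset\Db(X)$ be an admissible subcategory with a Serre-invariant stability condition $(\cA,Z)$. Then $\cK\cong\Db(\cA)$, and $\cK$ has a strongly unique enhancement. Every fully faithful exact functor from $\cK$ to the derived category of a smooth projective variety is of Fourier--Mukai type.
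\end{thm}

This contains \cite[Theorems 1.2 and 1.3]{LPZ}. It also applies to the Kuznetsov component of a cubic fivefold, all of whose hearts have homological dimension at least three.

\begin{rw}
Stanley and van Roosmalen \cite{SvR} observed that $S$ is right t-exact for a faithful heart, and asked for which categories and t-structures the converse holds. They proved it for finite-dimensional hereditary algebras, and Sun \cite{Sun} for domestic and tubular weighted projective lines. In characteristic zero, Theorems \ref{thm_main} and \ref{thm_two_intro} give the converse for smooth and proper categories when $\delta\le1$ or when the homological dimension is $\le2$. Neither integer can be increased. A criterion for a tilt of a faithful heart to be faithful is given in \cite{CHZ}. The non-emptiness of moduli spaces, which was missing in \cite{LPZ} for cubic threefolds, was later proved in \cite{LLPZ}.

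Our main tool is reduction modulo $p$ together with the Frobenius on Hochschild homology, as in Kaledin's degeneration theorem \cite{KKM,Mat}. The version with coefficients comes from \cite{LT,Law,KMN}. The closest application we know is the recent preprint \cite{CYT}, where this method shows that endomorphisms of negative degree have zero Hochschild trace. The additional difficulty here is that our coefficients are not perfect, and that a t-structure cannot be reduced modulo $p$.

The argument for enhancements adapts Orlov's method of ample sequences \cite{Orl97}, in the form given by Canonaco and Stellari \cite{CS}. The reduction of strong uniqueness to a statement on autoequivalences is as in \cite{LPZ,Lor}.
\end{rw}

\begin{str}
Write $\cK=\Perf(R)$. The t-structure induces one on $R$-bimodules, and $\cA$ is faithful if the diagonal bimodule has no cohomology in positive degrees. Such cohomology would give a nonzero tensor-nilpotent morphism from the inverse Serre bimodule to a bimodule in degrees $\ge\delta$. We exclude this by a vanishing theorem for Hochschild homology (Theorem \ref{thm_vanishing}). To prove it, we replace the target by a finite chain of perfect bimodules, chosen independently of $p$. A lemma on tilings of $\Z/p$ shows that the $p$-th tensor power of the composite is equivariantly zero on Hochschild homology, and the Frobenius brings this back to the first power. For enhancements, Serre duality provides a weak substitute for an almost ample set, which turns out to be enough.
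\end{str}

\begin{plan}
Section \ref{sec_prelim} collects the material on bimodules, hearts and reduction modulo $p$. Theorems \ref{thm_main} and \ref{thm_two_intro} are proved in Section \ref{sec_general}. Section \ref{sec_applications} contains the proof of Theorem \ref{thm_application_intro}, the examples showing sharpness, and the cases we leave open.
\end{plan}

\section{Preliminaries on bimodules, hearts, and reduction modulo $p$}\label{sec_prelim}

Categories, functors and enhancements are linear over a field $k$. Unless we work with explicit complexes, tensor products are derived and colimits are taken in stable $\infty$-categories.

\subsection{Smooth and proper categories}

Let $R\neq0$ be a dg algebra and $R^e=R\otimes_kR^{\mathrm{op}}$. It is \emph{proper} if $\dim H^*(R)<\infty$, and \emph{smooth} if it is a perfect $R^e$-module. A triangulated category is \emph{smooth and proper} if it is equivalent to the category $\Perf(R)$ of perfect left modules over such an algebra. Nonzero admissible subcategories of $\Db(X)$, with $X$ smooth and projective, are of this kind \cite{Orl16}.

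For bimodules we write $MN=M\otimes_RN$, and $M^n$ for the $n$-th tensor power. We set $\HH(M)=R\otimes_{R^e}M$. A morphism of bimodules $f\colon M\to N$ is \emph{tensor-nilpotent} if $f^{\otimes n}\colon M^n\to N^n$ is zero for some $n\geq 1$. The lowest and highest degrees in which a complex $V$ has cohomology are denoted by $\inf V$ and $\sup V$.

We say that $R$ has \emph{width} $\le c$ if the diagonal bimodule is obtained from the $R^e[j]$ with $|j|\le c$ by extensions and direct summands. A smooth algebra has finite width. Given such a $c$, put
\[
h^-(M)=\inf M-c,\qquad h^+(M)=\sup M+c .
\]
Resolving the diagonal in $M\otimes_RR\otimes_RN$ and in $R\otimes_{R^e}M$ gives
\begin{equation}\label{eq_h}
\begin{aligned}
h^-(MN)&\ge h^-(M)+h^-(N), &\qquad \inf\HH(M)&\ge h^-(M),\\
h^+(MN)&\le h^+(M)+h^+(N), & \sup\HH(M)&\le h^+(M).
\end{aligned}
\end{equation}

\begin{lem}\label{lem_approx}
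Let $R$ be smooth and proper. There is a constant $c'$ such that, for all bimodules $U$ and $V$:
\begin{enumerate}[\rm(i)]
\item if $\sup U+c'<\inf V$, then $\Hom(U,V)=0$;
\item if $U$ is perfect, every morphism $U\to V$ factors through a perfect bimodule $Z$ with $\inf Z\ge\inf V-c'$.
\end{enumerate}
\end{lem}
\begin{proof}
The algebra $E=R^e$ has width $\le2c$. So every $E$-module $V$ is obtained by extensions and summands from the modules $E\otimes_kV[j]$ with $|j|\le 2c$. Take $c'=2c-\inf E$. Applied to $U$, this remark gives (i).

For (ii), set $a=\inf V-c'$. Consider the modules $V'$ such that every map from a perfect module to $V'$ factors through a perfect module with $\inf\ge a$. This class contains the above $E\otimes_kV[j]$, which are sums of shifts of $E$ with $\inf\geq a$, and it is closed under summands. It remains to treat a triangle $V_1\to V'\to V_2$ with $V_1,V_2$ in the class. Given $U\to V'$, factor $U\to V_2$ through a suitable $Z_2$. The fibre $U'$ of $U\to Z_2$ maps to $V_1$, and we factor this map through a suitable $Z_1$. Then $U\to V'$ factors through the pushout of $U\leftarrow U'\to Z_1$, which is an extension of $Z_2$ by $Z_1$.
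\end{proof}

Let $R$ be smooth and proper. The Serre functor $S$ is the tensor product with the linear dual $R^*$. This bimodule is invertible, with inverse $\Theta=\RHom_{R^e}(R,R^e)$ \cite{Shk07}. For a perfect module $X$, any module $Y$ and any bimodule $N$, there are natural isomorphisms
\begin{equation}\label{eq_duality}
\Hom(Y,SX)\cong\Hom(X,Y)^*,\qquad \Hom(\Theta,N)\cong H^0(\HH(N)).
\end{equation}
The \emph{upper Serre dimension} \cite{EL} is
\[
\delta=\limsup_{n\to\infty}\frac{-\inf (R^*)^n}{n}=\limsup_{n\to\infty}\frac{\sup\Theta^n}{n}.
\]
The two expressions agree because $H^j(\Theta^n)$ is dual to $H^{-j}((R^*)^{n+1})$.

\subsection{Hearts and enhancements}\label{sec_prelim_hearts}

An \emph{enhancement} of $\cK$ is a pretriangulated dg category $\cE$ with an exact equivalence $\epsilon\colon H^0(\cE)\to\cK$. We say that $\cK$ has a \emph{strongly unique} enhancement if any two, $(\cE_1,\epsilon_1)$ and $(\cE_2,\epsilon_2)$, are related by a quasi-functor $F\colon\cE_1\to\cE_2$ with $\epsilon_2\circ H^0(F)\cong\epsilon_1$.

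Let $(\cK^{\le0},\cK^{\ge0})$ be a bounded t-structure with heart $\cA$, and let $(\cE,\epsilon)$ be an enhancement. Objects of $\cA$ have no morphisms of negative degree, so truncating the Hom complexes of $\cE$ gives a quasi-functor $\cA\to\cE$. It extends to the dg category of bounded complexes, which is the pretriangulated hull of $\cA$. The extension kills short exact sequences, hence all acyclic complexes. Passing to the dg quotient we get a quasi-functor
\begin{equation}\label{eq_real}
\rho_\cE\colon\Db_{\mathrm{dg}}(\cA)\to\cE .
\end{equation}
The \emph{realization functor} $\epsilon\circ H^0(\rho_\cE)$ restricts to the identity on $\cA$, up to isomorphism.

\begin{dfn}
Let $n\ge1$. The t-structure is \emph{$n$-faithful} if, for all $A,B\in\cK^{[0,n-1]}$ and $j\ge2$, every morphism $A\to B[j]$ is a composition $A\to A_1[1]\to\dots\to A_{j-1}[j-1]\to B[j]$ with $A_i\in\cK^{[0,n-1]}$.
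\end{dfn}

The realization functor is an equivalence if and only if the t-structure is $1$-faithful \cite[3.1.16]{BBD}, \cite[Lemma 3.3]{LPZ}. In particular, this does not depend on the enhancement. For realization functors of the extended hearts $\cK^{[0,n-1]}$, which we will not use, see \cite{Plo}.

Assume that $\cA$ is faithful. Representing objects by complexes and morphisms by roofs, we get:
\begin{enumerate}
\item[(F1)] every $X\in\cK^{\le0}$ has a \emph{cover}, that is, a morphism $P\to X$ with $P\in\cA$ which is surjective on $H^0$;
\item[(F2)] every morphism from $A\in\cA$ to an object of $\cK^{\le-1}$ is killed by some epimorphism $P\to A$ in $\cA$.
\end{enumerate}
Since $\Hom(P,SA[j])=\Hom(A,P[-j])^*=0$ for $A,P\in\cA$ and $j>0$, property (F1) gives the observation of \cite{SvR}:
\begin{equation}\label{eq_necessary}
\cA\text{ faithful}\quad\Longrightarrow\quad S(\cA)\subset\cK^{\le0}.
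\end{equation}

We say that a heart $\cA$ has \emph{homological dimension} $\le g$ if $\Hom_\cK(A,B[j])=0$ for $A,B\in\cA$ and $j>g$. By Serre duality this is equivalent to $S(\cA)\subset\cK^{\ge-g}$, and also to $S^{-1}(\cA)\subset\cK^{\le g}$. Applying the powers of $S$ to $R$, we see that it implies $\delta\le g$.

\subsection{Reduction modulo $p$}

The cyclic group $C_p$ acts on $\HH(M^p)$ by rotating the factors. For a cofibrant dg bimodule $M$, this is the strict action on the complex $(M\otimes_R\dots\otimes_RM)/[R,-]$. We use two results on ring spectra.

\begin{enumerate}
\item[(R1)] A smooth and proper algebra over a filtered colimit of commutative rings is the base change of a smooth and proper algebra over one of them \cite{Toe08}. The same holds for $\mathbb E_1$-algebras over $\mathbb E_\infty$-rings \cite{KKM}.
\item[(R2)] For an $\mathbb E_1$-ring $\bR$ and a bimodule $\bM$, there is a natural map to the Tate construction
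\[
\varphi\colon\THH(\bR,\bM)\to\THH(\bR,\bM^p)^{tC_p}.
\]
It is obtained by applying the Tate diagonal $V\to(V^{\otimes p})^{tC_p}$ of \cite[\S III.1]{NS} to the terms of the cyclic bar construction \cite[Theorem D and \S6]{KMN}.
\end{enumerate}

The next lemma is a form of the noncommutative Cartier isomorphism; compare \cite{Law,Mat}. We write $\bS$ for the sphere spectrum.

\begin{lem}\label{lem_cartier}
Let $\bR$ be an $\mathbb E_1$-algebra over $\bS[1/\ell]$ which is perfect as a module, and let $p\nmid\ell$ be a prime. Let $f$ be the base change to $\F_p$ of a morphism of perfect $\bR$-bimodules. If $\HH(f^{\otimes p})$ is zero in $\mathrm D(\F_p[C_p])$, then $\HH(f)=0$.
\end{lem}
\begin{proof}
Let $\bM$ be a perfect bimodule and $M=\bM\otimes\F_p$. Compose $\varphi$ with the map induced by base change to $\F_p$, and extend linearly over $\F_p^{tC_p}$. We obtain a map, natural in $\bM$,
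\[
\HH(M)\otimes_{\F_p}\F_p^{tC_p}\simeq\THH(\bR,\bM)\otimes\F_p^{tC_p}\longrightarrow\HH(M^p)^{tC_p}.
\]
It suffices to show that it is an equivalence. Both sides are exact in $\bM$. For the target this is the argument of \cite[Proposition III.1.1]{NS}: a two-step filtration of $M$ induces a filtration of $\HH(M^p)$ whose intermediate graded pieces are induced from the trivial group.

So we may take $\bM=\bR\otimes\bR$. The map $\bR\otimes1\to\bM$ induces equivalences $\bR\simeq\THH(\bR,\bM)$ and $\bR^{\otimes p}\simeq\THH(\bR,\bM^p)$, under which $\varphi$ is the Tate diagonal. We are left with the map
$V\otimes\F_p^{tC_p}\to(V^{\otimes p}\otimes\F_p)^{tC_p}$
for $V=\bR$. It is an equivalence for $V=\bS[1/\ell]$, hence by exactness for every perfect $V$.
\end{proof}

By a \emph{finite system} over $R$ we mean finitely many perfect bimodules, finitely many tensor products of them, finitely many morphisms between these objects, and finitely many equalities in $\mathrm D(R^e)$ between compositions of tensor products of the morphisms.

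\begin{prop}\label{prop_reduction}
Let $R$ be smooth and proper, of width $\le c$, over a field of characteristic zero. Let $f$ be a morphism in a finite system over $R$, with $\HH(f)\ne0$. For every large prime $p$, there is a system of the same shape over a dg $\F_p$-algebra of width $\le c$, whose objects have the same $\inf$ and $\sup$, and in which $\HH(f^{\otimes p})\ne0$ in $\mathrm D(\F_p[C_p])$.
\end{prop}
\begin{proof}
The bound on the width is witnessed by finitely many triangles and retractions, and categories of perfect modules commute with filtered colimits of rings. So by (R1) all the data are defined over a finitely generated $\Q$-subalgebra of $k$. After localizing it, the objects of the system, their Hochschild complexes and $\Cone(\HH(f))$ have free cohomology. Specializing to a closed point preserves the dimensions of all these cohomology groups, and hence the condition $\HH(f)\neq0$. Thus we may assume that $k$ is a number field.

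Now $R\otimes_kR^{\mathrm{op}}$ is a direct factor of $R\otimes_\Q R^{\mathrm{op}}$. Therefore restriction of scalars preserves the bound on the width, perfect bimodules, their tensor products and their Hochschild complexes. So we may assume $k=\Q=\colim_\ell\bS[1/\ell]$. By (R1) again, the data descend to some $\bS[1/\ell]$. For large $p$, base change to $\F_p$ preserves the same dimensions as before, and we conclude by Lemma \ref{lem_cartier}.
\end{proof}

\section{Proof of the general results}\label{sec_general}

In this section we prove Theorem \ref{thm_main}, as Theorems \ref{thm_faithful} and \ref{thm_unique}, and Theorem \ref{thm_two_intro}.

\subsection{A vanishing theorem for Hochschild homology}

A factorization of $u^{\otimes n}$ gives a factorization of $u^{\otimes p}$, but not an equivariant one. The following lemma says that it can be made equivariant in a range of degrees proportional to $p$.

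\begin{lem}\label{lem_tiling}
Let $R$ be a dg $\F_p$-algebra of width $\le c$. Let $u\colon M\to M'$ be a morphism of bimodules such that $u^{\otimes n}$ factors through a bimodule $Z$. Let $\kappa\ge0$ be an integer with $t:=(3\kappa+1)n<p$, and let $X\to\HH(M^p)$ be a morphism in $\mathrm D(\F_p[C_p])$. Assume either that $Z=0$, or that there are real numbers $\mu$ and $\beta\ge0$ with
\[
h^-(Z)\ge n\mu,\qquad h^-(M)\ge\mu-\beta,\qquad \sup X<p\mu-(\beta+1)t .
\]
Then the composite $X\to\HH(M'^p)$ factors in $\mathrm D(\F_p[C_p])$ through an object $X'$ with $\sup X'\le\sup X-\kappa-1$.
\end{lem}
\begin{proof}
An \emph{arc} is a set of $n$ consecutive elements of $\Z/p$, and a \emph{tiling} is a set of pairwise disjoint arcs. Let $\cT_v$ be the set of tilings which leave at most $v$ points uncovered, ordered by inclusion. It has an action of $C_p$, and $\cT_n\neq\emptyset$.

\emph{Step 1: the inclusion $\cT_v\subset\cT_{v+3n}$ is null-homotopic.} Identify $\Z/p$ with the interval $[0,p)$ and put $l=\lfloor p/n\rfloor$. For $0\le i\le j\le l$ with $j\le i+1$, and for a tiling $I$, let $r_{i,j}(I)$ consist of the $i$ arcs $[0,n),\dots,[(i-1)n,in)$ and of those arcs of $I$ which are subintervals of $[jn,p)$. A point covered by $I$ but not by $r_{i,j}(I)$ lies in $[in,jn)$, or in one of the at most two arcs of $I$ crossing an end of $[jn,p)$. So $r_{i,j}$ is an order-preserving map $\cT_v\to\cT_{v+3n}$. We have
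\[
I\supset r_{0,0}(I)\supset r_{0,1}(I)\subset r_{1,1}(I)\supset r_{1,2}(I)\subset\dots\subset r_{l,l}(I),
\]
and $r_{l,l}$ is constant. Comparable maps of posets are homotopic, which proves the claim.

Let $W$ be the part in degrees $[-\kappa,0]$ of a free resolution of $\F_p$ over $\F_p[C_p]$. By Step 1, every reduced cycle in the simplicial chain complex $C_*(\cT_v)$ bounds in $C_*(\cT_{v+3n})$. Proceeding one degree at a time from $\cT_n$, we construct an equivariant chain map $W\to C_*(\cT_t)$ compatible with the augmentations.

\emph{Step 2: an equivariant factorization.} Choose cofibrant dg models. After replacing $Z$ by a mapping cylinder, $u^{\otimes n}$ is strictly equal to a composite $M^n\to Z\to M'^n$. For a tiling $I$, place one copy of $Z$ on each arc and one copy of $M$ on each uncovered point. Let $T_I$ be the cyclic tensor product of these bimodules over $R$. The map $M^n\to Z$ makes $I\mapsto T_I$ a functor to complexes, compatible with the action of $C_p$, and $T_\emptyset=\HH(M^p)$. The maps $Z\to M'^n$ and $u$ give compatible maps $T_I\to\HH(M'^p)$.

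Let $Y$ be the homotopy colimit of this functor over $\cT_t$, namely the total complex with terms $T_{I_0}[q]$ indexed by the chains $I_0\subsetneq\dots\subsetneq I_q$ in $\cT_t$. We get equivariant maps
\[
W\otimes\HH(M^p)\to C_*(\cT_t)\otimes T_\emptyset\to Y\to\HH(M'^p),
\]
whose composite is the augmentation of $W$ tensored with $\HH(u^{\otimes p})$.

\emph{Step 3: conclusion.} If $Z=0$, then $Y$ is acyclic, because $\emptyset\notin\cT_t$. In the other case, \eqref{eq_h} gives $\inf T_I\ge p\mu-\beta t$ for $I\in\cT_t$. Chains have length $q\le t$, so $\inf Y\ge p\mu-(\beta+1)t>\sup X$. In both cases every morphism $W\otimes X\to Y$ is zero. Hence $X\to\HH(M'^p)$ vanishes on $W\otimes X$, and factors through $X'=\Cone(W\to\F_p)\otimes X$. The complex $\Cone(W\to\F_p)$ has cohomology only in degree $-\kappa-1$.
\end{proof}

\begin{thm}\label{thm_vanishing}
Let $R$ be smooth and proper over a field of characteristic zero. Let $\Psi$ be a perfect bimodule and $N$ a bimodule with $\inf N>-\infty$. Assume that, for some real number $\lambda$,
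\[
\limsup_{n\to\infty}\frac{\sup\Psi^n}{n}\le\lambda\le\liminf_{n\to\infty}\frac{\inf N^n}{n}.
\]
Then $\HH(f)=0$ for every tensor-nilpotent morphism $f\colon\Psi\to N$.
\end{thm}
\begin{proof}
Suppose that $f^{\otimes n_0}=0$ and $\HH(f)\neq0$. We first fix some constants. Let $\varepsilon=1/(16n_0)$ and $\mu=\lambda-\varepsilon$. With $c'$ as in Lemma \ref{lem_approx}, choose $n\geq1$ and $\beta\ge0$ such that
\[
h^+(\Psi^n)\le n(\lambda+\varepsilon),\qquad h^-(N^n)-c'\ge n\mu,\qquad h^-(N)-c'\ge\mu-\beta .
\]
Put $\eta=\varepsilon/(3n(\beta+1))$, and choose an integer $s\geq 0$ with $s\eta\ge\beta$.

We claim that $f$ factors as
\[
\Psi\xrightarrow{\,u\,}N_0\xrightarrow{u_0}N_1\to\dots\xrightarrow{u_{s-1}}N_s\to N,
\]
where $u^{\otimes n_0}=0$, each $N_i$ is perfect with $h^-(N_i)\ge\mu-\beta$, and each $u_i^{\otimes n}$ factors through a perfect bimodule $Z_i$ with $h^-(Z_i)\ge n\mu$.

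Indeed, $N$ is the filtered colimit of the perfect bimodules mapping to it, and tensor powers commute with filtered colimits. As $\Psi^{n_0}$ is perfect, the equality $f^{\otimes n_0}=0$ holds at some stage $N_0$. Given $N_i$, Lemma \ref{lem_approx}(ii) factors $N_i^n\to N^n$ through a bimodule $Z_i$ as required. As $Z_i$ and $N_i^n$ are perfect, this factorization also holds at some later stage $N_{i+1}$. At each step, Lemma \ref{lem_approx}(ii) lets us pass to a further stage with $h^-\ge\mu-\beta$. This proves the claim.

The composite $g\colon\Psi\to N_s$ satisfies $\HH(g)\ne0$. The bimodules $\Psi$, $\Psi^n$, $N_i$, $Z_i$, with the above morphisms and equalities, form a finite system. We reduce it modulo a large prime $p$ by Proposition \ref{prop_reduction}, and keep the notation. We will show that $\HH(g^{\otimes p})$ is zero in $\mathrm D(\F_p[C_p])$, a contradiction. Below, $O(1)$ denotes constants independent of $p$.

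By \eqref{eq_h} we have $\sup\HH(\Psi^p)\le p(\lambda+\varepsilon)+O(1)$. Apply Lemma \ref{lem_tiling} to $u$, with exponent $n_0$, $Z=0$, $X=\HH(\Psi^p)$ and $\kappa=\lfloor4\varepsilon p\rfloor$. This is allowed because $t\le 3p/4+n_0<p$. We find that $\HH(\Psi^p)\to\HH(N_0^p)$ factors through an object $X_0$ with
\[
\sup X_0\le p(\lambda-3\varepsilon)+O(1).
\]
Next apply the lemma to $u_0,\dots,u_{s-1}$ in turn, with exponent $n$ and $\kappa=\lfloor\eta p\rfloor$. Now $(\beta+1)t\le\varepsilon p+O(1)$. So for large $p$ we have $t<p$ and
\[
p\mu-(\beta+1)t\ge p(\lambda-2\varepsilon)-O(1)>\sup X_0 .
\]
Thus the hypotheses hold at each step, and each step lowers $\sup$ by at least $\eta p$. In the end $\HH(g^{\otimes p})$ factors through an object $X_s$ with
\[
\sup X_s\le p(\lambda-3\varepsilon-\beta)+O(1)<p(\mu-\beta)\le\inf\HH(N_s^p).
\]
Therefore it is zero.
\end{proof}

\subsection{Serre functors and hearts}\label{sec_hearts}

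From now on $k$ has characteristic zero, $\cK=\Perf(R)$ is smooth and proper, and $\cA$ is the heart of a bounded t-structure on $\cK$.

The t-structure extends to $\cD=\mathrm D(R)=\Ind(\cK)$, with heart $\Ind(\cA)$ and with truncations which commute with filtered colimits \cite[Lemma C.2.4.3]{SAG}. In particular, every object of $\cD^{\geq a}$, or of $\cD^{[a,b]}$, is a filtered colimit of objects of $\cK^{\geq a}$, respectively of $\cK^{[a,b]}$.

We also need a t-structure on the category of bimodules $\cB=\mathrm D(R^e)$. For $B\in\cK$ put $B^\vee=\RHom_R(B,R)$. Let $\cB^{\le0}$ be generated under colimits and extensions by the bimodules $A\otimes_kB^\vee$ with $A,B\in\cA$. It is the aisle of a t-structure \cite[Proposition 1.4.4.11]{HA}. For $M\in\cB$ and $Y\in\cD$ write $MY=M\otimes_RY$. Then
\begin{equation}\label{eq_rankone}
\RHom(A\otimes_kB^\vee,M)\cong\RHom(A,MB),\qquad (A\otimes_kB^\vee)Y\cong A\otimes_k\RHom(B,Y).
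\end{equation}
The first formula shows that $M\in\cB^{\ge0}$ if and only if $MB\in\cD^{\ge0}$ for all $B\in\cA$. Taking extensions and filtered colimits, we get
\[
\cB^{\ge0}=\{M\in\cB: M\cD^{\ge0}\subset\cD^{\ge0}\}.
\]
We record some consequences.
\begin{enumerate}
\item[(B1)] $R\in\cB^{\ge0}$, and $\cB^{\ge a}\,\cB^{\ge b}\subset\cB^{\ge a+b}$.
\item[(B2)] If the left module $R$ lies in $\cK^{[-e,e]}$, then $\inf M\ge a-2e$ for all $M\in\cB^{\ge a}$. Indeed, the underlying complex of $M$ is $\RHom(R,MR)$.
\item[(B3)] $S(\cA)\subset\cK^{\le-d}$ if and only if $\Theta\in\cB^{\ge d}$. Indeed, both say that $\Hom(SA,B[j])=\Hom(A,S^{-1}B[j])$ vanishes for $A,B\in\cA$ and $j<d$.
\end{enumerate}
The bimodules $A\otimes_kB^\vee$ lie in the heart of $\cB$ and generate $\Perf(R^e)$ as a thick subcategory. So $\Theta$ is bounded, and an integer $d$ as in (B3) always exists.

\begin{cor}\label{cor_vanishing}
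Let $f\colon\Theta\to N$ be a morphism with $N\in\cB^{\ge j}$. If $j>\delta$, or if $j=\delta$ and $f$ is tensor-nilpotent, then $f=0$.
\end{cor}
\begin{proof}
By (B1) and (B2) we have $\inf N^n\ge nj-2e$. If $j>\delta$, then $f$ is tensor-nilpotent by Lemma \ref{lem_approx}(i). In both cases Theorem \ref{thm_vanishing} gives $\HH(f)=0$. By \eqref{eq_duality}, this means that composition with $f$ kills $\id_\Theta$.
\end{proof}

The link with faithfulness comes from the usual construction of derived injective objects.

\begin{lem}\label{lem_envelope}
For every $B\in\cK^{\ge0}$ there is a triangle $B\to Y_B\to C_B$ with $Y_B,C_B\in\cD^{\ge0}$ and $\Hom(\cK^{\ge1},Y_B)=0$. Moreover:
\begin{enumerate}[\rm(i)]
\item the functor $\cB\to\cD$, $M\mapsto MY_B$, is t-exact;
\item if $Y_B\in\cD^{\le n-1}$ for all $B\in\cK^{[0,n-1]}$, then the t-structure is $n$-faithful.
\end{enumerate}
\end{lem}
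\begin{proof}
Put $Y_0=B$. Let $Y_{i+1}$ be the cone of $\bigoplus A[-j]\to Y_i$, where the sum runs over all morphisms $A[-j]\to Y_i$ with $j\ge1$ and $A$ in a skeleton of $\cA$. The cone of $Y_i\to Y_{i+1}$ lies in $\cD^{\ge0}$. Since the objects of $\cA$ are compact, $Y_B=\colim Y_i$ has the required properties.

The functor in (i) is left t-exact because $Y_B\in\cD^{\ge0}$. It is right t-exact by \eqref{eq_rankone}, because $\RHom(B',Y_B)$ is concentrated in degree zero for $B'\in\cA$.

In (ii) we have $C_B\in\cD^{[0,n-1]}$. Let $A\in\cK^{[0,n-1]}$ and $j\ge2$. A morphism $A\to B[j]$ vanishes in $Y_B[j]$, so it factors through $C_B[j-1]$. By compactness it factors through $C[j-1]$ for some $C\in\cK^{[0,n-1]}$. We conclude by induction on $j$.
\end{proof}

We can now prove the first part of Theorem \ref{thm_main}.

\begin{thm}\label{thm_faithful}
Assume that $S(\cA)\subset\cK^{\le-d}$ and $\delta\le d+n$, for integers $d$ and $n\ge1$. Then $R\in\cB^{[0,n-1]}$ and the t-structure is $n$-faithful. In particular, if $\delta\le d+1$, the realization functor $\Db(\cA)\to\cK$ is an equivalence.
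\end{thm}
\begin{proof}
Let $q\colon R\to Q=\tau^{\ge n}R$ be the truncation in $\cB$. By (B1) and (B3), the target of
\[
q\otimes\id_\Theta\otimes q\colon\Theta\to Q\Theta Q
\]
lies in $\cB^{\ge d+2n}$. As $d+2n>\delta$, this morphism is zero by Corollary \ref{cor_vanishing}. Hence $f=\id_\Theta\otimes q\colon\Theta\to\Theta Q$ satisfies $f^{\otimes2}=0$. Its target lies in $\cB^{\ge d+n}$, so the same corollary gives $f=0$. Since $\Theta$ is invertible, we get $q=0$, and so $R\in\cB^{\le n-1}$.

By Lemma \ref{lem_envelope}(i), every $Y_B=RY_B$ lies in $\cD^{\le n-1}$. Now apply Lemma \ref{lem_envelope}(ii).
\end{proof}

\subsection{Hearts of homological dimension two}

The case $d=0$ and $1<\delta\le2$ is outside the range of Theorem \ref{thm_main}. In homological dimension two we can treat it, because the Serre functor produces injective objects. Let
\[
\cI=\{I\in\cA:\Hom(A,I[j])=0\text{ for all }A\in\cA\text{ and }j\ge1\}.
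\]

\begin{lem}\label{lem_injectives}
A filtered colimit in $\Ind(\cA)$ of objects of $\cI$ is a direct sum of objects of $\cI$.
\end{lem}
\begin{proof}
Let $I_1,\dots,I_m\in\cI$ be indecomposable and pairwise non-isomorphic. Let $E_a\subset I_a$ be the common kernel of all non-invertible morphisms $I_a\to I_b$, for $1\le b\le m$. It exists since these form finite-dimensional vector spaces. As $I_b$ is injective, $\Hom(E_a,I_b)$ is the quotient of $\Hom(I_a,I_b)$ by the non-invertible morphisms. So the matrix of Euler characteristics $\chi(E_a,I_b)$ is diagonal, with positive diagonal entries. The Euler form factors through a $k$-bilinear pairing on the finite-dimensional space $H^0(\HH(R))$ \cite{Shk13}. Hence $m\le\dim H^0(\HH(R))$.

Thus $\cI$ has finitely many indecomposable objects. It is therefore equivalent to the category of finitely generated projective modules over a finite-dimensional algebra. Over such an algebra, every flat module is a direct sum of finitely generated projective modules. This proves the statement in $\Ind(\cI)$, and so in $\Ind(\cA)$.
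\end{proof}

\begin{thm}\label{thm_two}
Assume that $\cA$ has homological dimension $\le2$. Then $\cA$ is faithful if and only if $S(\cA)\subset\cK^{\le0}$.
\end{thm}
\begin{proof}
One implication is \eqref{eq_necessary}. Assume that $S(\cA)\subset\cK^{\le0}$, so that $\Theta\in\cB^{\ge0}$. Since $\delta\le2$, Theorem \ref{thm_faithful} with $n=2$ gives a triangle
\[
G\to R\xrightarrow{\,q\,}M[-1]
\]
with $G$ and $M$ in the heart of $\cB$.

\emph{Step 1: $\Theta M$ lies in the heart of $\cB$.} We have $q\otimes q=0$, because $R\in\cB^{\le1}$ and $M^2[-2]\in\cB^{\ge2}$. So the morphism $q\otimes\id_\Theta\otimes q$ has zero tensor square. Its target lies in $\cB^{\ge2}$, hence it is zero by Corollary \ref{cor_vanishing}. In turn, $\id_\Theta\otimes q$ has zero tensor square, and so does the composite
\[
\Theta\xrightarrow{\id\otimes q}\Theta M[-1]\xrightarrow{\,\pi\,}\tau^{\ge2}(\Theta M[-1]).
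\]
By the same corollary this composite is zero. Therefore $\pi$ factors through $\Theta G[1]$. Now $S^{-1}(\cA)\subset\cK^{\le2}$ implies $\Theta\cB^{\le0}\subset\cB^{\le2}$, as one checks on generators. So $\Theta G[1]\in\cB^{\le1}$, and $\pi=0$. This means that $\Theta M\in\cB^{\le0}$. We also have $\Theta M\in\cB^{\ge0}$ by (B1).

\emph{Step 2: $H^0(SZ)\in\cI$ for every $Z\in\cA$.} Let $A\in\cA$ and $j\ge1$. We have $\Hom(A,SZ[j])=0$ by Serre duality, and $\Hom(A,(\tau^{\le-1}SZ)[j+1])=0$ by the bound on the homological dimension. The claim follows from the triangle $\tau^{\le-1}SZ\to SZ\to H^0(SZ)$.

\emph{Step 3: conclusion.} Let $B\in\cA$ and $Y=Y_B$. By Lemma \ref{lem_envelope}(i), we have $Y\in\cD^{[0,1]}$ and $H^1(Y)=MY$. By the same lemma and Step 1, the object $\Theta MY$ lies in $\Ind(\cA)$. Write it as a filtered colimit of objects $Z_i\in\cA$. Applying $S$ and taking $H^0$, we get
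\[
H^1(Y)=MY=\colim H^0(SZ_i).
\]
If $H^1(Y)\ne0$, then by Step 2 and Lemma \ref{lem_injectives} it has a nonzero direct summand $I\in\cA$. This gives a nonzero morphism $Y\to I[-1]$. On the other hand,
\[
\Hom(Y,I[-1])\cong\Hom(S^{-1}I[-1],Y)^*=0,
\]
because $S^{-1}I[-1]\in\cK^{\ge1}$. Hence $Y\in\cD^{\le0}$, and $\cA$ is faithful by Lemma \ref{lem_envelope}(ii).
\end{proof}

\subsection{Enhancements}

An almost ample set \cite{CS} provides epimorphisms $P\to A$ with $\Hom(A,P)=0$. We replace it by the following property, which holds if $\cA$ is faithful and $S(\cA)\subset\cK^{\le-1}$.
\begin{enumerate}
\item[(F3)] For all $A,B\in\cA$ there is an epimorphism $P\to A$ in $\cA$ such that $\Hom(B,P)\to\Hom(B,A)$ is zero.
\end{enumerate}
Indeed, the dual map is $\Hom(A,SB)\to\Hom(P,SB)$, and it suffices to apply (F2) to a basis of $\Hom(A,SB)$.

\begin{prop}\label{prop_extension}
Assume that $\cA$ is faithful and satisfies {\rm(F3)}. Let $G\colon\cK\to\cK$ be an exact functor. Then every isomorphism $\theta\colon\id|_\cA\to G|_\cA$ extends to an isomorphism of exact functors $\id\to G$.
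\end{prop}
\begin{proof}
Put $\cK_n=\cK^{[-n,0]}$. By induction on $n$, we extend $\theta$ to a natural isomorphism on $\cK_n$ such that $\theta_{X[1]}=\theta_X[1]$ for $X\in\cK_{n-1}$. This is enough, since every object has a shift in some $\cK_n$. Let $n\ge1$, and assume that $\theta$ is defined on $\cK_{n-1}$.

Let $X\in\cK_n$. We complete each cover $\pi$ of $X$ to a triangle
\[
Y\to P\xrightarrow{\pi}X\xrightarrow{\partial}Y[1],
\]
and note that $Y\in\cK_{n-1}$. Call a morphism $t\colon X\to GX$ \emph{adapted} to $\pi$ if $G(\partial)\circ t=\theta_Y[1]\circ\partial$. Completing $(\theta_Y,\theta_P)$ to a morphism of triangles gives an adapted isomorphism.

Consider a morphism $f\colon X'\to X$ in $\cK_n$ and covers $\pi'$ of $X'$ and $\pi$ of $X$. After composing $\pi'$ with an epimorphism, we can arrange that $f\circ\pi'$ factors through $\pi$: apply (F2) to $\partial\circ f\circ\pi'$. When this holds, there is $w\colon Y'\to Y$ with $\partial\circ f=w[1]\circ\partial'$. If $t'$ is adapted to $\pi'$, the naturality of $\theta$ with respect to $w$ gives
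\begin{equation}\label{eq_adapted}
G(\partial)\circ G(f)\circ t'=\theta_Y[1]\circ\partial\circ f .
\end{equation}
Call $\pi$ \emph{small} for $X'$ if every composite $X'\to GP\xrightarrow{G\pi} GX$ is zero. Such covers exist. Indeed, start from any cover $P_0\to X$, and take $P\to P_0$ as in (F3) with $B=H^0(X')$. Every morphism $X'\to GP$ factors through $H^0(X')$, and $GP\to GP_0$ is isomorphic to $P\to P_0$. If $\pi$ is small for $X'$, then composition with $G(\partial)$ is injective on $\Hom(X',GX)$.

Choose a cover $\pi$ of $X$ which is small for $X$, and let $\theta_X$ be the unique morphism adapted to it. It is an isomorphism. It is also adapted to any other cover $\pi_1$. To see this, take a cover $\pi'$ which factors through both $\pi$ and $\pi_1$. By \eqref{eq_adapted} with $f=\id$, a morphism adapted to $\pi'$ is adapted to both, and so equals $\theta_X$.

Given $f\colon X'\to X$, choose $\pi$ small for $X'$. Then \eqref{eq_adapted} shows that $G(f)\circ\theta_{X'}$ and $\theta_X\circ f$ agree after composition with $G(\partial)$. Hence they are equal, and $\theta$ is natural on $\cK_n$.

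It remains to check the compatibilities. If $X\in\cK_{n-1}$ and $n\ge2$, then $Y\in\cK_{n-2}$, and the previously defined $\theta_X$ is adapted by naturality with respect to $\partial$. If $n=1$ and $X\in\cA$, a completion $t$ of $(\theta_Y,\theta_P)$ agrees with the given $\theta_X$ after composition with the epimorphism $\pi$, so they are equal. Finally, for $X\in\cK_{n-1}$ the cover $0\to X[1]$ gives $\theta_{X[1]}=\theta_X[1]$.
\end{proof}

Together with Theorem \ref{thm_faithful}, the next result completes the proof of Theorem \ref{thm_main}.

\begin{thm}\label{thm_unique}
If $\cA$ is faithful and $S(\cA)\subset\cK^{\le-1}$, then $\cK$ has a strongly unique enhancement.
\end{thm}
\begin{proof}
Let $(\cE_1,\epsilon_1)$ and $(\cE_2,\epsilon_2)$ be enhancements. The quasi-functors $\rho_{\cE_i}$ of \eqref{eq_real} are invertible, because $\cA$ is faithful. Put $F=\rho_{\cE_2}\circ\rho_{\cE_1}^{-1}$. The functor $\epsilon_2\circ H^0(F)\circ\epsilon_1^{-1}$ is isomorphic to the identity on $\cA$, hence on $\cK$ by Proposition \ref{prop_extension}.
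\end{proof}

\begin{rmk}\label{rmk_star}
Suppose that $\cA$ satisfies the hypotheses of \cite[Theorem 1.1]{LPZ}. Then it is faithful and has homological dimension $\le2$, so $\delta\le2$ and $S(\cA)\subset\cK^{\le0}$. Let $A\in\cA$, and let $P\to SA$ be a cover. By \cite[Lemma 3.4]{LPZ} there is an epimorphism $C\to P$ with $\Hom(A,C)=0$. Then $\Hom(C,SA)=0$, and so $H^0(SA)=0$. Thus the hypotheses of Theorem \ref{thm_main} hold with $d=1$.
\end{rmk}

\subsection{Fourier--Mukai functors}

Let $X$ and $X'$ be smooth projective varieties. Let $\cK\subset\Db(X)$ be admissible, and let $i^*$ be the left adjoint of the inclusion. An exact functor $\Phi\colon\cK\to\Db(X')$ is \emph{of Fourier--Mukai type} if $\Phi\circ i^*$ is isomorphic to the integral functor of an object of $\Db(X\times X')$. For fully faithful $\Phi$, this property is predicted by \cite[Conjecture 3.7]{Kuz}. The following argument is that of \cite[Proposition 3.12]{LPZ}.

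\begin{cor}\label{cor_FM}
If $\cK$ has a strongly unique enhancement, every fully faithful exact functor $\Phi\colon\cK\to\Db(X')$ is of Fourier--Mukai type. This applies if $\cK$ has a heart as in Theorem \ref{thm_main} with $d\ge1$.
\end{cor}
\begin{proof}
The essential image of $\Phi$ inherits an enhancement from $\Db(X')$, which becomes an enhancement of $\cK$ through $\Phi^{-1}$. Comparing it with the one inherited from $\Db(X)$, we see that $\Phi$ lifts to a quasi-functor. So does $i^*$. By \cite{Toe07,LS}, a functor $\Db(X)\to\Db(X')$ which lifts to a quasi-functor is an integral functor.
\end{proof}

\section{Geometric applications}\label{sec_applications}

We start with a form of Theorem \ref{thm_main} in which the Serre dimension does not appear. We keep the assumptions of Section \ref{sec_hearts}.

\begin{prop}\label{prop_amplitude}
If $S(\cA)\subset\cK^{[-d-1,-d]}$ for some integer $d$, then $\cA$ is faithful and $\cK$ has a strongly unique enhancement.
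\end{prop}
\begin{proof}
The heart has homological dimension $\le d+1$, so $\delta\le d+1$. Theorem \ref{thm_main} gives faithfulness, and strong uniqueness if $d\ge1$. If $d\le0$, then $\cK\cong\Db(\cA)$ with $\cA$ hereditary. Such a category has a strongly unique enhancement by \cite[Corollary 7.9]{Lor}.
\end{proof}

\begin{thm}\label{thm_application}
Let $\sigma=(\cA,Z)$ be a Serre-invariant stability condition on $\cK$. Then $\cA$ is faithful and $\cK$ has a strongly unique enhancement. If $\cK$ is admissible in $\Db(X)$, every fully faithful exact functor $\cK\to\Db(X')$ is of Fourier--Mukai type.
\end{thm}
\begin{proof}
Let $\cP$ be the slicing of $\sigma$. By invariance, $S(\cA)=\cP((\phi,\phi+1])$ for some real number $\phi$. For $d=\lfloor\phi\rfloor$, this is contained in $\cP((d,d+2])=\cK^{[-d-1,-d]}$. Apply Proposition \ref{prop_amplitude} and Corollary \ref{cor_FM}.
\end{proof}

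\begin{ex}
Over $\mathbb C$, Serre-invariant stability conditions exist on the Kuznetsov components of cubic threefolds and fourfolds, of Gushel--Mukai varieties and of quartic double solids \cite{BLMS,PPZ,PR,PY}. They also exist for cubic fivefolds \cite{Liu}. In this last case $S^3\cong[7]$, so $\delta=7/3$. Hence no heart has homological dimension $\le2$, and Assumption $(\star)$ never holds.
\end{ex}

The criterion also covers hearts which are not invariant in any sense.

\begin{cor}
The heart $\cA$ is faithful in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $\cK=\Db(X)$ for a smooth projective variety $X$, and $\cA\otimes\omega_X\subset\cK^{\le1}$.
\item $\cA$ is the tilt, at any torsion pair, of a heart preserved by $S[-e]$ for some integer $e$. This includes all bounded hearts when $\cK$ is Calabi--Yau.
\item $\delta\le1$ and $S$ is right t-exact.
\end{enumerate}
\end{cor}
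\begin{proof}
Apply Theorem \ref{thm_faithful} with $d=\dim X-1$, $d=e-1$ and $d=0$, respectively. In (ii), let $\mathcal U$ be the aisle of the invariant heart. Then $\delta\le e$ and $\mathcal U[1]\subset\cK^{\le0}\subset\mathcal U$, so $S(\cA)\subset\mathcal U[e]\subset\cK^{\le1-e}$.
\end{proof}

We now show that the bounds are sharp.

\begin{ex}\label{ex_sharp}
Fix integers $n\ge1$ and $d\ge-n$, and put $r=d+n$. Let $\cK=\Db(\bP^1\times\bP^r)$, so that $\delta=d+n+1$. On $\bP^1$ consider $E_1=\cO[n+1]$ and $E_2=\cO(1)$. There are no morphisms from $E_2\boxtimes\Db(\bP^r)$ to $E_1\boxtimes\Db(\bP^r)$, while
\begin{equation}\label{eq_example}
\Hom(E_1\boxtimes F_1,E_2\boxtimes F_2[j])=\Hom(F_1,F_2[j-n-1])^{\oplus2}.
\end{equation}
By \cite[Lemma 2.1]{CP}, the standard t-structures on the two copies of $\Db(\bP^r)$ glue to a bounded t-structure on $\cK$ for which both projections are t-exact. The exact sequences
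\[
0\to\cO(-1)\to\cO^{\oplus2}\to\cO(1)\to0,\qquad 0\to\cO(-2)\to\cO^{\oplus3}\to\cO(1)^{\oplus2}\to0
\]
give triangles
\[
E_2\to S_{\bP^1}E_2\to E_1^{\oplus2}[-n],\qquad E_2^{\oplus2}[n+1]\to S_{\bP^1}E_1\to E_1^{\oplus3}[1].
\]
Hence the heart satisfies $S(\cA)\subset\cK^{[-d-2n-1,\,-d]}$.

For $F_1,F_2$ in degrees $[0,n-1]$ and $j=1$, the group \eqref{eq_example} vanishes. So every object of $\cK^{[0,n-1]}$ is the direct sum of its two components, and morphisms of degree one between such objects respect these decompositions. A nonzero morphism $E_1\boxtimes\cO\to E_2\boxtimes\cO[n+1]$ is therefore not a composition of them. Thus the t-structure is not $n$-faithful, and Theorem \ref{thm_faithful} fails with $d+n+1$ in place of $d+n$.

For $n=1$ and $d=0$ we get a non-faithful heart on $\bP^1\times\bP^1$, of homological dimension three, for which $S$ is right t-exact. So Theorem \ref{thm_two} does not extend to homological dimension three.
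\end{ex}

\begin{rmk}
Unlike \cite[Theorem 1.1]{LPZ}, our results assume that $\cK$ is smooth and proper. Smoothness cannot be dropped. The category generated by a $2$-spherical object is proper and has $S\cong[2]$, but the heart generated by this object is semisimple, hence not faithful.

We leave three points open. First, the proof of Theorem \ref{thm_vanishing} needs characteristic zero, and we do not know whether Theorems \ref{thm_faithful} and \ref{thm_two} hold in positive characteristic. Second, we do not prove strong uniqueness in general when $d=0$. Third, the condition $S(\cA)\subset\cK^{[-d-w,-d]}$ implies faithfulness for $w=1$ and does not for $w=3$. For $w=2$, Theorem \ref{thm_two} settles the case $d=0$, and we do not know the answer for $d\ge1$.
\end{rmk}

\begin{thebibliography}{BLMS}
\small
\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
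\bibitem[BLMS]{BLMS} A.~Bayer, M.~Lahoz, E.~Macr\`i, P.~Stellari, \emph{Stability conditions on Kuznetsov components}, arXiv:1703.10839.
\bibitem[CHZ]{CHZ} X.-W.~Chen, Z.~Han, Y.~Zhou, \emph{Derived equivalences via HRS-tilting}, arXiv:1804.05629.
\bibitem[CNS]{CNS} A.~Canonaco, A.~Neeman, P.~Stellari, \emph{Uniqueness of enhancements for derived and geometric categories}, arXiv:2101.04404.
\bibitem[CP]{CP} J.~Collins, A.~Polishchuk, \emph{Gluing stability conditions}, Adv. Theor. Math. Phys. 14 (2010).
\bibitem[CS]{CS} A.~Canonaco, P.~Stellari, \emph{Fourier--Mukai functors in the supported case}, Compos. Math. 150 (2014).
\bibitem[CYT]{CYT} \emph{Calabi--Yau dimension and Hochschild traces}, preprint, arXiv:2612.28036.
\bibitem[EL]{EL} A.~Elagin, V.~Lunts, \emph{Three notions of dimension for triangulated categories}, J. Algebra 569 (2021).
\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
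\bibitem[KKM]{KKM} D.~Kaledin, A.~Konovalov, K.~Magidson, \emph{Spectral algebras and non-commutative Hodge-to-de Rham degeneration}, Proc. Steklov Inst. Math. 307 (2019).
\bibitem[KMN]{KMN} A.~Krause, J.~McCandless, T.~Nikolaus, \emph{Polygonic spectra and TR with coefficients}, arXiv:2302.07686.
\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. IH\'ES 105 (2007).
\bibitem[Law]{Law} T.~Lawson, \emph{Unwinding the relative Tate diagonal}, arXiv:2002.02034.
\bibitem[Liu]{Liu} P.~Liu, \emph{Stability conditions and moduli spaces on the Kuznetsov component of cubic fivefolds}, arXiv:2509.21454.
\bibitem[LLPZ]{LLPZ} C.~Li, Y.~Lin, L.~Pertusi, X.~Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.
\bibitem[Lor]{Lor} A.~Lorenzin, \emph{Formality and strongly unique enhancements}, arXiv:2204.09527.
\bibitem[LPZ]{LPZ} C.~Li, L.~Pertusi, X.~Zhao, \emph{Derived categories of hearts on Kuznetsov components}, arXiv:2203.13864 (numbering of the March 2022 version).
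\bibitem[LS]{LS} V.~Lunts, O.~Schn\"urer, \emph{New enhancements of derived categories of coherent sheaves and applications}, J. Algebra 446 (2016).
\bibitem[LT]{LT} R.~Lipshitz, D.~Treumann, \emph{Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double covers}, J. Eur. Math. Soc. 18 (2016).
\bibitem[Mat]{Mat} A.~Mathew, \emph{Kaledin's degeneration theorem and topological Hochschild homology}, arXiv:1710.09045.
\bibitem[NS]{NS} T.~Nikolaus, P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
\bibitem[Or97]{Orl97} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997).
\bibitem[Or16]{Orl16} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).
\bibitem[Plo]{Plo} M.~Plogmann, \emph{Complicial simple-minded collections}, arXiv:2603.03122.
\bibitem[PPZ]{PPZ} A.~Perry, L.~Pertusi, X.~Zhao, \emph{Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties}, Geom. Topol. 26 (2022).
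\bibitem[PR]{PR} L.~Pertusi, E.~Robinett, \emph{Stability conditions on Kuznetsov components of Gushel--Mukai threefolds and Serre functor}, Math. Nachr. 296 (2023).
\bibitem[PY]{PY} L.~Pertusi, S.~Yang, \emph{Some remarks on Fano threefolds of index two and stability conditions}, Int. Math. Res. Not. (2022).
\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018.
\bibitem[Sh07]{Shk07} D.~Shklyarov, \emph{On Serre duality for compact homologically smooth DG algebras}, arXiv:math/0702590.
\bibitem[Sh13]{Shk13} D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. 106 (2013).
\bibitem[Sun]{Sun} C.~Sun, \emph{Bounded t-structures on the bounded derived category of coherent sheaves over a weighted projective line}, arXiv:1708.05274.
\bibitem[SvR]{SvR} D.~Stanley, A.-C.~van Roosmalen, \emph{Derived equivalences for hereditary Artin algebras}, arXiv:1402.3685.
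\bibitem[To07]{Toe07} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).
\bibitem[To08]{Toe08} B.~To\"en, \emph{Anneaux de d\'efinition des dg-alg\`ebres propres et lisses}, Bull. Lond. Math. Soc. 40 (2008).
\end{thebibliography}

\end{document}
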